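\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sp}{\operatorname{Sp}}
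\newcommand{\pd}{\operatorname{pd}}
\newcommand{\wfd}{\operatorname{wfd}}
\newcommand{\depth}{\operatorname{depth}}

\title{Cohen--Macaulay Covariants of Symmetric Groups and Specht Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the symmetric group permute the $n$ variables of a polynomial ring $S$ over a field of characteristic $p$. For a representation $M$, the fixed space and the cofixed space of $M\otimes S$ are modules over the ring of symmetric polynomials. We give a formula for their local cohomology, valid for all $M$, $n$ and $p$, and we prove that their projective dimensions are Weyl filtration dimensions of representations of $\GL_n$. For $p\geq 5$ it follows that the fixed space is Cohen--Macaulay if and only if $M$ has a filtration by dual Specht modules. In particular, a permutation group has Cohen--Macaulay invariants exactly when its coset representation has a Specht filtration. We also obtain two necessary and sufficient criteria for Specht filtrations that involve only the symmetric group, and we show that an indecomposable self-dual module with a Specht filtration need not have trivial source.
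\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$, and let $\fS_n$ permute the variables of $S=\kk[x_1,\ldots,x_n]$. The invariant ring $R=S^{\fS_n}$ is the polynomial ring on the elementary symmetric polynomials. Every finite-dimensional representation $M$ of $\fS_n$ gives two graded $R$-modules. One is the fixed space $(M\otimes S)^{\fS_n}$, also called the \textit{module of covariants}. The other is the cofixed space $(M\otimes S)_{\fS_n}$, the largest quotient with trivial action. For $M=\kk[\fS_n/G]$ these are the invariant ring $S^G$ and the cofixed space $S_G$, so every permutation group $G$ is included.

If $p>n$, both modules are free over $R$. If $p\leq n$, only special cases have been understood. Pevzner \cite{Pev} determined the cofixed space for trivial $M$ and $n<2p$, and computed its resolution for a few larger $n$. Derksen and Pevzner \cite{DP} proved that the syzygies of the associated transfer ideal depend only on $\lfloor n/p\rfloor$, up to degree shifts. For fixed spaces, the basic question is when they are Cohen--Macaulay, or equivalently free over $R$. For permutation modules $M$ it has been studied in \cite{ES,GS,Rei,Kem,BSM}. General results on covariants, and on functors applied to a polynomial ring, can be found in \cite{BC,Sym}.

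In this paper we answer that question for every $M$. A \textit{(dual) Specht filtration} is a chain of submodules whose successive quotients are (dual) Specht modules. Thus $M$ has a Specht filtration if and only if $M^*$ has a dual Specht filtration. Write $s_j$ for the transposition $(j,j+1)$. In Definition \ref{def: Z} we build an explicit module $Z_n$ from cycles in the Coxeter complexes of Young subgroups.

\begin{thm}[Main Theorem]\label{thm: main}
Let $p\geq5$. The following are equivalent for a finite-dimensional $\kk\fS_n$-module $M$.
\begin{enumerate}
\item[(a)] The module of covariants $(M\otimes S)^{\fS_n}$ is Cohen--Macaulay.
\item[(b)] $M$ has a dual Specht filtration.
\item[(c)] $M$ has a basis such that each of the fixed spaces $M^{s_1},\ldots,M^{s_{n-1}}$ is spanned by a subset of it.
\item[(d)] $\Ext^1_{\kk\fS_n}(Z_n,M)=0$.
\end{enumerate}
For $p=2,3$ we still have \textup{(d)}$\Rightarrow$\textup{(a)}$\Leftrightarrow$\textup{(c)}$\Rightarrow$\textup{(b)}.
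\end{thm}

As an illustration, take $n=p=5$. In the dual Specht module $\kk^5/\kk(1,\ldots,1)$, the four fixed spaces are independent hyperplanes, so the covariants are free. In its dual, the space of vectors with sum zero, they are four distinct hyperplanes through $(1,\ldots,1)$. Condition (c) fails, and the covariants are not Cohen--Macaulay.

Theorem \ref{thm: main} also settles a problem in representation theory. Hemmer and Nakano \cite{HN} showed that for $p\geq5$ Specht filtrations can be detected by passing to the general linear group. Hemmer \cite{Hem} looked for a criterion in terms of the cohomology of $\fS_n$ itself, and found sufficient conditions. Condition (d) is a necessary and sufficient one, and we know of no earlier such criterion. Condition (c) is a test by linear algebra. It says that the $s_j$ act by matrices of the shape familiar from $W$-graphs \cite{KL}.

The proof rests on a theorem that treats fixed spaces, cofixed spaces, transfer ideals and all group (co)homology modules at once. Let $F$ be a $\kk$-linear functor from finite-dimensional $\kk\fS_n$-modules to finite-dimensional vector spaces. Then $F(S)=\bigoplus_dF(S_d)$ is a graded $R$-module, and $F((\kk^n)^{\otimes n})$ is a polynomial representation of $\GL_n$. To each set $I$ of simple transpositions we attach a finite complex $C(I,F)$ of vector spaces (Definition \ref{def: C}). For an integer vector $\mu=(\mu_1\geq\cdots\geq\mu_n\geq0)$, put $I(\mu)=\{s_j:\mu_j=\mu_{j+1}\}$. Let $\mm$ be the homogeneous maximal ideal of $R$.

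\begin{thm}\label{thm: general}
For every $p$, $n$ and $F$, the $R$-module $F(S)$ is finitely generated, and the following hold.
\begin{enumerate}
\item[(i)] There is an isomorphism of graded vector spaces
$$H^{n-i}_\mm(F(S))\;\cong\;\bigoplus_{\mu}H_i\big(C(I(\mu),F)\big),$$
in which the summand indexed by $\mu$ has degree $-n-|\mu|$.
\item[(ii)] The projective dimension of $F(S)$ over $R$ equals the Weyl filtration dimension of $F((\kk^n)^{\otimes n})$. In particular, the first module is free if and only if the second has a Weyl filtration.
\end{enumerate}
\end{thm}

These theorems carry information in both directions. On the side of invariant theory, we find all the local cohomology of the cofixed space $S_{\fS_n}$ (Corollary \ref{cor: cofixed}). On the side of representation theory, we determine for $p\geq 5$ which Foulkes modules have Specht filtrations (Corollary \ref{cor: foulkes}). Hemmer \cite{Hem} gave evidence that indecomposable self-dual modules with Specht filtrations have trivial source. We show that $\fS_{2p}$ has infinitely many that do not (Theorem \ref{thm: selfdual}).

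Several ingredients come from earlier work. Garsia and Stanton \cite{GS} and Reiner \cite{Rei} used quotients of the Coxeter complex to study permutation invariants, and Theorem \ref{thm: general}(i) is modeled on Hochster's formula for face rings. For $\fS_n$, the resolution in Lemma \ref{lem: resolution} is the bar-type resolution used by Akin \cite{Aki} and Totaro \cite{Tot}. The comparison of Specht and Weyl filtrations is due to Kleshchev, Nakano and Hemmer \cite{KN,HN}. A characteristic zero analogue of the last sentence of Theorem \ref{thm: general} holds for rational Cherednik algebras \cite{GGOR}. The new ingredient is Theorem \ref{thm: duality}, which identifies duality over $R$ with taking $\Ext$ into tilting modules.

\subsection{Organization of paper}
Section \ref{sec: background} introduces functors on permutation modules and recalls the facts we need about Schur algebras. Section \ref{sec: duality} proves the duality theorem and deduces Theorem \ref{thm: general}. Theorem \ref{thm: main} is proven in Section \ref{sec: main}, and the applications are in Section \ref{sec: applications}. Section \ref{sec: weyl} extends the equivalence of (a) and (c) to the other Weyl groups in good characteristic. Appendix \ref{sec: appendix} contains a depth computation used in the examples.

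\section{Background on functors and filtrations}\label{sec: background}

\subsection{Functors on permutation modules}

With Section \ref{sec: weyl} in view, let $(W,\Pi)$ be any finite Coxeter system, with length function $\ell$. The main case is $W=\fS_n$ and $\Pi=\{s_1,\ldots,s_{n-1}\}$. For $J\subseteq\Pi$, let $W_J$ be the subgroup generated by $J$, and put
$$P_J=\kk[W/W_J],\qquad a_J=\sum_{w\in W_J}\sgn(w)\,w .$$
We use two standard facts \cite[\S2.1]{GP}. The restriction of $P_K$ to $W_I$ is a direct sum of modules $\kk[W_I/W_L]$ with $L\subseteq I$. Each double coset $W_JwW_K$ has a unique shortest element $w$, characterized by $\ell(sw)>\ell(w)$ for $s\in J$ and $\ell(ws)>\ell(w)$ for $s\in K$.

\begin{definition}
Let $\cY$ be the category of direct summands of finite direct sums of the modules $P_J$. Let $\cF$ be the abelian category of $\kk$-linear covariant functors from $\cY$ to finite-dimensional vector spaces.
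\end{definition}

If $Y\in\cY$ has every $P_J$ as a summand, then $F\mapsto F(Y)$ is an equivalence between $\cF$ and the finite-dimensional $\End_W(Y)$-modules. The functors in Theorem \ref{thm: general} matter only through their restrictions to $\cY$.

\begin{example}\label{ex: functors}
The following functors belong to $\cF$.
\begin{enumerate}
\item For a $\kk W$-module $M$, the functors $F^M(X)=(M\otimes X)^W$ and $F_M(X)=(M\otimes X)_W$.
\item The functors $X\mapsto X^{W_J}=\Hom_W(P_J,X)$. They are projective, and every object of $\cF$ is a quotient of a finite direct sum of them.
\item The functors $X\mapsto X_{W_J}=\Hom_W(X,P_J)^*$. By Yoneda's lemma $\Hom_\cF(F,(-)_{W_J})=F(P_J)^*$, so they are injective.
\item The functors $\Alt_J(X)=a_JX$.
\end{enumerate}
\end{example}

For $J'\subseteq J$, let $\iota:P_J\to P_{J'}$ send a coset to the sum of the cosets it contains. Fix a total order on $\Pi$. In all complexes indexed by subsets of $\Pi$, the map that adds $s$ to $J$, or removes it, carries the sign $(-1)^{\#\{t\in J\,:\,t<s\}}$.

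\begin{definition}\label{def: C}
For $F\in\cF$ and $I\subseteq\Pi$, let $C(I,F)$ be the chain complex with
$$C_i(I,F)=\bigoplus_{J\subseteq I,\ |J|=i}F(P_J),$$
whose differential is the signed sum of the maps $F(\iota):F(P_J)\to F(P_{J\setminus s})$.
\end{definition}

For $F=F^M$, the terms are the spaces $M^{W_J}$ and the maps are inclusions. For $F=F_M$, the terms are the spaces $M_{W_J}$ and the maps are transfers.

\subsection{Weyl filtrations}\label{subsec: schur}

Let $W=\fS_n$ and $E=\kk^n$. Every $P_J$ is a summand of $E^{\otimes n}\in\cY$, and $\End_W(E^{\otimes n})$ is the Schur algebra. So $F\mapsto F(E^{\otimes n})$ identifies $\cF$ with the polynomial representations of the group scheme $\GL_n$ of degree $n$ \cite{Gre}. If $W_I=\fS_{m_1}\times\cdots\times\fS_{m_r}$, then $\Alt_I$ corresponds to $\bigwedge^{m_1}E\otimes\cdots\otimes\bigwedge^{m_r}E$.

Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl module and the dual Weyl module of a partition $\lambda$ of $n$. A module is \textit{tilting} if it has both a Weyl filtration and a dual Weyl filtration. The \textit{Weyl filtration dimension} $\wfd F$ is the least length of a resolution of $F$ by modules with Weyl filtrations. We need the following results; see \cite{Rin,Don93}, \cite[Appendix]{Don98} and \cite[Chapter 6]{Gre}.
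\begin{enumerate}
\item[(S1)] We have $\wfd F\leq m$ if and only if $\Ext^i_\cF(F,\nabla(\lambda))=0$ for all $i>m$ and all $\lambda$.
\item[(S2)] The tilting modules are the direct summands of finite direct sums of the $\Alt_I$.
\item[(S3)] Each $\nabla(\lambda)$ has a finite resolution by tilting modules. Each module with a Weyl filtration embeds in a tilting module so that the cokernel has a Weyl filtration.
\item[(S4)] Let $\phi F=F(\kk W)$, with $w\in W$ acting through right multiplication by $w^{-1}$ on $\kk W$. The exact functor $\phi$, called the Schur functor, sends $\Delta(\lambda)$ to the dual Specht module $\Sp_\lambda$.
\end{enumerate}

\section{A duality theorem}\label{sec: duality}

Let $W$ act faithfully and linearly on a polynomial ring $S$. Put $R=S^W$ and $\Omega=a_\Pi S$. Throughout this section we assume:
\begin{enumerate}
\item[(H1)] Every graded piece $S_d$ lies in $\cY$. Every $P_J$ is a summand of a finite direct sum of modules $S_d$.
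\item[(H2)] The ring $R$ is a polynomial ring, $S$ is free over $R$, and each $S^{W_J}$ is a direct summand of $S$ as a graded $R$-module. The $R$-module $\Omega$ is free of rank one, and $g\mapsto\big(f\mapsto a_\Pi(fg)\big)$ is an isomorphism $S\to\Hom_R(S,\Omega)$.
\end{enumerate}
Both hold for $\fS_n$ acting on $\kk[x_1,\ldots,x_n]$, in every characteristic. Indeed, the orbits of monomials give
\begin{equation}\label{eq: orbits}
S_d\cong\bigoplus_{|\mu|=d}P_{I(\mu)},
\end{equation}
and every subset of $\Pi$ has the form $I(\mu)$. The module $\Omega$ is generated by the Vandermonde determinant, and (H2) is a classical property of divided differences \cite{Dem}.

Multiplication by an element of $R$ is $W$-linear. Hence $F(S)=\bigoplus_dF(S_d)$ is a graded $R$-module for each $F\in\cF$, and $F\mapsto F(S)$ is exact. This functor sends $(-)^{W_J}$ to $S^{W_J}$, which is free of finite rank by (H2). It follows that every $F(S)$ is finitely generated.

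\subsection{The dual of $F(S)$}

For $\kk W$-modules $X$ and $Y$, put $A_Y(X)=a_\Pi(X\otimes Y)$. This is symmetric in $X$ and $Y$. The space $a_\Pi(X\otimes P_J)$ is spanned by the elements
$$a_\Pi(x\otimes W_J)=\sum_{u}\sgn(u)\,u\,a_Jx\otimes uW_J ,$$
where $u$ runs over representatives of $W/W_J$. Such an element determines $a_Jx$ and is determined by it. Therefore
\begin{equation}\label{eq: alt}
A_{P_J}\cong\Alt_J .
\end{equation}

\begin{thm}\label{thm: duality}
For all $F\in\cF$ and all integers $i$ and $d$, there is an isomorphism
$$\Ext^i_R(F(S),\Omega)_d\;\cong\;\Ext^i_\cF(F,A_{S_d}).$$
\end{thm}

\begin{proof}
A natural transformation $F\to A_{S_d}$ gives maps
$$F(S_e)\longrightarrow a_\Pi(S_e\otimes S_d)\longrightarrow a_\Pi S_{d+e},$$
where the second arrow is multiplication in $S$. By naturality, these form an $R$-linear map $F(S)\to\Omega$ of degree $d$. We obtain a linear map
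$$\Theta_F:\Hom_\cF(F,A_{S_d})\longrightarrow\Hom_R(F(S),\Omega)_d,$$
which is natural in $F$.

We first show that $\Theta_F$ is bijective for $F=(-)^{W_J}$. By Yoneda's lemma its source is $a_\Pi(P_J\otimes S_d)$. Every element of this space has the form $a_\Pi(W_J\otimes g)$ with $g\in S_d$, and $\Theta_F$ sends it to
$$S^{W_J}\longrightarrow\Omega,\qquad f\longmapsto a_\Pi(fg)=\sum_{u}\sgn(u)\,u(a_Jg)\,u(f).$$
By (H2), every $R$-linear map $S^{W_J}\to\Omega$ of degree $d$ extends to $S$, and is then given by some $g\in S_d$. So $\Theta_F$ is surjective. The coset representatives $u$ restrict to distinct ring homomorphisms $S^{W_J}\to S$. By Dedekind's lemma these are linearly independent over the fraction field of $S$. If the displayed map is zero, we conclude that $a_Jg=0$, and hence $a_\Pi(W_J\otimes g)=0$. So $\Theta_F$ is injective.

Now let $F$ be arbitrary, and choose a resolution $F_\bullet\to F$ by finite direct sums of the functors $(-)^{W_J}$. Then $F_\bullet(S)$ is a graded free resolution of $F(S)$. The maps $\Theta_{F_j}$ form an isomorphism of complexes $\Hom_\cF(F_\bullet,A_{S_d})\to\Hom_R(F_\bullet(S),\Omega)_d$, and we take cohomology.
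\end{proof}

\subsection{Resolving $\Alt_I$}

For $X\in\cY$ and $I\subseteq\Pi$, let $D(I,X)$ be the cochain complex with
$$D^j(I,X)=\bigoplus_{J\subseteq I,\ |J|=j}X_{W_J},$$
whose differential is the signed sum of the projections $X_{W_J}\to X_{W_{J\cup s}}$.

\begin{lemma}\label{lem: resolution}
The complex $D(I,X)$ has $H^0=a_IX$ and no other cohomology. Consequently
$$\Ext^i_\cF(F,\Alt_I)\cong H_i(C(I,F))^*\qquad\text{for all }F\in\cF.$$
\end{lemma}

\begin{proof}
The first claim is additive in $X$ and involves only the action of $W_I$. So we may take $X=\kk[W_I/W_L]$ with $L\subseteq I$. The complex then has a basis of pairs $(J,w)$, where $w\in W_I$ is the shortest element of $W_JwW_L$. The projection sends $(J,w)$ to $(J\cup s,w')$. Here $w'=w$ if $\ell(sw)>\ell(w)$, and $\ell(w')<\ell(w)$ otherwise.

Filter the complex by $\ell(w)$. The associated graded complex has one summand for each $w$ that is shortest in $wW_L$. This summand is the augmented cochain complex of the simplex with vertex set $\{s\in I:\ell(sw)>\ell(w)\}$. It is exact unless that set is empty, which means that $w$ is the longest element of $W_I$. The longest element is shortest in its coset only when $L=\emptyset$. Thus $D(I,X)$ is exact if $L\neq\emptyset$, and has one-dimensional cohomology, in degree zero, if $L=\emptyset$. Since $a_I\in(1-s)\kk W_I$ for each $s\in I$, we have $a_IX\subseteq H^0$. When $L=\emptyset$ the space $a_IX$ is nonzero, so equality holds in both cases.

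By Example \ref{ex: functors}(3), the complex $D(I,-)$ is now an injective resolution of $\Alt_I$. Under the identification $X_{W_J}=\Hom_W(X,P_J)^*$, the projections are induced by the maps $\iota$. Hence $\Hom_\cF(F,D(I,-))=C(I,F)^*$.
\end{proof}

\begin{cor}\label{cor: pd}
For $F\in\cF$ and $m\geq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\pd_RF(S)\leq m$;
\item[(ii)] $\Ext^i_\cF(F,\Alt_I)=0$ for all $i>m$ and all $I\subseteq\Pi$;
\item[(iii)] $H_i(C(I,F))=0$ for all $i>m$ and all $I\subseteq\Pi$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $R$ is a polynomial ring and $\Omega$ is free of rank one, (i) says that $\Ext^i_R(F(S),\Omega)=0$ for $i>m$. By Theorem \ref{thm: duality}, this means that $\Ext^i_\cF(F,A_{S_d})=0$ for all $i>m$ and all $d$. The functor $A_Y$ is additive in $Y$, so (H1) allows us to replace the modules $S_d$ by the modules $P_I$. Now apply \eqref{eq: alt} and Lemma \ref{lem: resolution}.
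\end{proof}

\subsection{Proof of Theorem \ref{thm: general}}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Here $W=\fS_n$. We have $\Omega\cong R(-\binom n2)$, so the canonical module $R(-\binom{n+1}2)$ of $R$ is $\Omega(-n)$. By graded local duality, $H^{n-i}_\mm(F(S))_{-n-d}$ is dual to $\Ext^i_R(F(S),\Omega)_d$. By Theorem \ref{thm: duality}, equations \eqref{eq: orbits} and \eqref{eq: alt}, and Lemma \ref{lem: resolution},
$$\Ext^i_R(F(S),\Omega)_d\cong\bigoplus_{|\mu|=d}\Ext^i_\cF(F,\Alt_{I(\mu)})\cong\bigoplus_{|\mu|=d}H_i(C(I(\mu),F))^*.$$
This proves (i).

By Corollary \ref{cor: pd} and (S2), we have $\pd_RF(S)\leq m$ if and only if $\Ext^i_\cF(F,T)=0$ for all $i>m$ and all tilting modules $T$. Tilting modules are filtered by the $\nabla(\lambda)$, and each $\nabla(\lambda)$ has a finite resolution by tilting modules. So this condition is equivalent to $\Ext^i_\cF(F,\nabla(\lambda))=0$ for all $i>m$ and all $\lambda$. By (S1) it says that $\wfd F\leq m$, which proves (ii).
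\end{proof}

\section{Proof of Main Theorem}\label{sec: main}

The module $F^M(S)=(M\otimes S)^W$ is torsion-free over $R$, so it is Cohen--Macaulay if and only if it is free. By Corollary \ref{cor: pd}, this happens if and only if
\begin{equation}\label{eq: exact}
H_i(C(I,F^M))=0\qquad\text{for all }i>0\text{ and all }I\subseteq\Pi .
\end{equation}
We compare \eqref{eq: exact} with conditions (c), (d) and (b) in turn.

\subsection{Adapted bases}

Call a basis of $M$ \textit{adapted} if each $M^s$ with $s\in\Pi$ is spanned by a subset of it. The next lemma is a form of the familiar link between exact Koszul complexes and distributive lattices of subspaces.

\begin{lemma}\label{lem: adapted}
Condition \eqref{eq: exact} holds if and only if $M$ has an adapted basis.
\end{lemma}

\begin{proof}
Put $U_J=M^{W_J}=\bigcap_{s\in J}M^s$. Given an adapted basis, each $U_J$ is spanned by the basis vectors that it contains. Then $C(I,F^M)$ is a direct sum, over the basis vectors $b$, of the augmented chain complexes of the simplices on $\{s\in I:sb=b\}$. This gives \eqref{eq: exact}.

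Conversely, assume \eqref{eq: exact}. For $K\subseteq I$, let $C(K,I)$ be the quotient complex of $C(I,F^M)$ formed by the terms $U_J$ with $K\subseteq J\subseteq I$. We claim that $H_i(C(K,I))=0$ for $i>|K|$. The case $K=\emptyset$ is our assumption. For $s\in I\setminus K$ there is an exact sequence
$$0\to C(K,I\setminus s)\to C(K,I)\to C(K\cup s,I)\to0 ,$$
and its long exact sequence proves the claim by induction on $|K|$.

Thus the only homology of $C(K,\Pi)$ is $U_K/\sum_{s\notin K}U_{K\cup s}$. Lift a basis of this quotient to a set $B_K\subseteq U_K$. By descending induction, $U_K$ is spanned by the sets $B_J$ with $J\supseteq K$. Taking Euler characteristics gives
$$|B_K|=\sum_{J\supseteq K}(-1)^{|J\setminus K|}\dim U_J,\qquad\text{so that}\qquad\sum_K|B_K|=\dim U_\emptyset=\dim M .$$
Hence the sets $B_K$ together form a basis of $M$, and this basis is adapted.
\end{proof}

\subsection{The test module}

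From now until Section \ref{sec: weyl}, let $W=\fS_n$.

\begin{definition}\label{def: Z}
For $I\subseteq\Pi$, let $D(I)$ be the complex of $\kk W$-modules with $D^j(I)=\bigoplus_{J\subseteq I,\,|J|=j}P_J$, whose differential is the signed sum of the projections $P_J\to P_{J\cup s}$. Put
$$Z^j(I)=\ker\big(D^j(I)\to D^{j+1}(I)\big),\qquad Z_n=\bigoplus_{I\subseteq\Pi}\ \bigoplus_{3\leq j\leq|I|}Z^j(I).$$
\end{definition}

In geometric terms, $Z^j(I)$ is induced from the reduced cycles of codimension $j$ in the Coxeter complex of $W_I$.

\begin{lemma}\label{lem: test}
For every $i\geq1$ and $I\subseteq\Pi$,
$$H_i(C(I,F^M))\cong\ker\Big(\Ext^1_{\kk W}(Z^{i+2}(I),M)\to\Ext^1_{\kk W}(D^{i+1}(I),M)\Big).$$
\end{lemma}

\begin{proof}
Inversion in $W$ identifies $D(I)$ with $D(I,\kk W)$ as a complex of vector spaces. By Lemma \ref{lem: resolution}, it is exact in positive degrees. We also have $C(I,F^M)=\Hom_W(D(I),M)$. For $i\geq1$, the cycles in degree $i$ are therefore the maps from $D^i(I)/Z^i(I)\cong Z^{i+1}(I)$ to $M$. The boundaries are those that extend to $D^{i+1}(I)$. Now apply $\Hom_W(-,M)$ to the exact sequence $0\to Z^{i+1}(I)\to D^{i+1}(I)\to Z^{i+2}(I)\to0$.
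\end{proof}

\subsection{From Specht filtrations to Weyl filtrations}

The following result is due to Kleshchev--Nakano \cite{KN} and Hemmer--Nakano \cite{HN}. We include a short proof in our notation.

\begin{prop}\label{prop: HN}
If $F^M$ has a Weyl filtration, then $M$ has a dual Specht filtration. For $p\geq5$ the converse holds, and such a module $M$ satisfies $H^1(W,M\otimes X)=0$ for all $X\in\cY$.
\end{prop}

\begin{proof}
We have $\phi F^M\cong M$, so the first statement follows from (S4).

Let $p\geq5$. For any $F\in\cF$, applying $F$ to homomorphisms $X\to\kk W$ gives a natural map
$$\eta_F:F(X)\longrightarrow\Hom_W\big(\Hom_W(X,\kk W),\phi F\big)\cong(\phi F\otimes X)^W .$$
It is an isomorphism whenever $F=F^N$ for some module $N$. We claim that if $F$ has a Weyl filtration, then $\eta_F$ is an isomorphism and $H^1(W,\phi F\otimes X)=0$ for all $X\in\cY$.

First let $F=\Alt_I$, and put $N=\Ind_{W_I}^W\sgn$. As $p\neq2$, the vectors of $\kk[W_I/W_L]$ on which $W_I$ acts by the sign form the image of $a_I$. Hence $F\cong F^N$, and $\eta_F$ is an isomorphism. By Shapiro's lemma, $H^1(W,N\otimes P_K)$ is a direct sum of groups $H^1(W_L,\sgn)$. Each of these embeds in $\Hom(W_L^+,\kk)$, where $W_L^+$ is the subgroup of even permutations. This subgroup is generated by products of two simple transpositions, which have order at most $3$. So $\Hom(W_L^+,\kk)=0$. By (S2), the claim holds for all tilting modules.

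In general, (S3) gives an exact sequence $0\to F\to T\to F'\to0$ and an embedding $F'\to T'$, where $T,T'$ are tilting and $F'$ has a Weyl filtration. The functor $F\mapsto F^{\phi F}$ is left exact. Applying it to $0\to F\to T\to T'$ shows that $\eta_F$ is an isomorphism. For the same reason $\eta_{F'}$ is an isomorphism. Hence $(\phi T\otimes X)^W\to(\phi F'\otimes X)^W$ is surjective, and $H^1(W,\phi F\otimes X)$ embeds in $H^1(W,\phi T\otimes X)=0$. This proves the claim. In particular, $F^{\Sp_\lambda}\cong\Delta(\lambda)$.

Finally, let $0\to M'\to M\to\Sp_\lambda\to0$ be exact, where $M'$ has a dual Specht filtration. By induction on the length of the filtration, $F^{M'}$ has a Weyl filtration. The claim gives $H^1(W,M'\otimes X)=0$, so the sequence $0\to F^{M'}\to F^M\to\Delta(\lambda)\to0$ is exact. Thus $F^M$ has a Weyl filtration, and the claim applies to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

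\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $p$ be arbitrary. Condition (a) is equivalent to \eqref{eq: exact}, and hence to (c) by Lemma \ref{lem: adapted}. Lemma \ref{lem: test} shows that (d) implies \eqref{eq: exact}. By Theorem \ref{thm: general}(ii), condition (a) holds if and only if $F^M$ has a Weyl filtration. So (a) implies (b) by Proposition \ref{prop: HN}.

Now let $p\geq5$ and assume (b). By Proposition \ref{prop: HN}, the functor $F^M$ has a Weyl filtration, so (a) and \eqref{eq: exact} hold. The same proposition gives $\Ext^1_{\kk W}(P_J,M)=H^1(W,M\otimes P_J)=0$ for all $J$. Lemma \ref{lem: test} then reads $\Ext^1_{\kk W}(Z^{i+2}(I),M)\cong H_i(C(I,F^M))=0$ for $i\geq1$, which is (d).
\end{proof}

\begin{remark}
The implication (b)$\Rightarrow$(a) fails for $p=2,3$. Let $G\subset\fS_6$ be generated by a product of $6/p$ disjoint $p$-cycles. It lies in a Young subgroup $\fS_p^{6/p}$, whose simple modules are outer tensor products of trivial and sign modules. The modules induced from these have Specht filtrations \cite{JP}. Hence so does the self-dual module $\kk[\fS_6/G]$. However, Lemma \ref{lem: depth} with $m=6/p$ and $r=1$ gives $\depth S^G=6/p+2<6$.
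\end{remark}

\section{Applications}\label{sec: applications}

\subsection{The cofixed space of the polynomial ring}

Write $M_n=\kk[x_1,\ldots,x_n]_{\fS_n}$ for the module studied in \cite{Pev}. Let $\sigma_p(n)$ be the sum of the digits of $n$ in base $p$.

\begin{cor}\label{cor: cofixed}
The local cohomology of the modules $M_n$ is given by
$$\sum_{n,i,d}\dim H^{n-i}_\mm(M_n)_{-n-d}\;u^it^dz^n=\prod_{a\geq0}\prod_{e\geq0}\frac{1+u^{p^e-1}(t^az)^{p^e}}{1-u^{p^{e+1}-2}(t^az)^{p^{e+1}}}.$$
In particular, $\depth M_n=\sigma_p(n)$ and $\pd_RM_n=n-\sigma_p(n)$.
\end{cor}

\begin{proof}
Take $F(X)=X_W$. Every $F(P_J)$ is $\kk$, and $F(\iota)$ is multiplication by the index $[W_J:W_{J\setminus s}]$. If $a$ occurs $m_a$ times in $\mu$, then $C(I(\mu),F)$ is the tensor product of complexes $C(m_a)$. Here $C(m)$ has a basis of compositions of $m$, and a composition with $r$ parts lies in degree $m-r$. The differential splits a part $b+c$ into $(b,c)$ with coefficient $\pm\binom{b+c}{b}$.

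Thus $C(m)$ is dual to the weight $m$ part of the normalized bar complex of the divided power algebra $\Gamma$ on one generator of weight $1$. So $\dim H_i(C(m))=\dim\Tor^\Gamma_{m-i}(\kk,\kk)_m$. We have $\Gamma\cong\bigotimes_{e\geq0}\kk[y_e]/(y_e^p)$, where $y_e$ has weight $p^e$. The periodic resolution of $\kk$ over each factor gives
$$\sum_{m,i}\dim H_i(C(m))\,u^iz^m=\prod_{e\geq0}\frac{1+u^{p^e-1}z^{p^e}}{1-u^{p^{e+1}-2}z^{p^{e+1}}}.$$
The formula now follows from Theorem \ref{thm: general}(i).

A term $u^it^dz^n$ of the product comes from writing $n$ as a sum of powers of $p$, and each summand contributes $1$ or $2$ to $n-i$. Hence $n-i\geq\sigma_p(n)$. Equality is attained by the base $p$ expansion of $n$, using numerator factors with distinct values of $a$.
\end{proof}

For $p=2$ and $n=4,5,6,7$, the projective dimensions are $3,3,4,4$. For $p=3$ and $n=6,7$, they are $4,4$. These agree with the resolutions computed in \cite[\S6]{Pev}.

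\subsection{Permutation groups and Foulkes modules}

\begin{cor}\label{cor: perm}
Let $G$ be a subgroup of $\fS_n$. If $S^G$ is Cohen--Macaulay, then $\kk[\fS_n/G]$ has a Specht filtration. For $p\geq5$ the converse holds.
\end{cor}

\begin{proof}
The module $\kk[\fS_n/G]$ is self-dual, and its module of covariants is $S^G$.
\end{proof}

Blum-Smith and Marques \cite{BSM} proved that $S^G$ is Cohen--Macaulay over every field if and only if $G$ is generated by transpositions, double transpositions and $3$-cycles. For all such $G$, the module $\kk[\fS_n/G]$ therefore has a Specht filtration in every characteristic. The case $G=\fS_2\wr\fS_b$ is a theorem of Paget \cite{Pag}. For $p\geq 5$ we can decide the question for all the \textit{Foulkes modules} $\Phi_{a,b}=\kk[\fS_{ab}/(\fS_a\wr\fS_b)]$.

\begin{cor}\label{cor: foulkes}
Let $p\geq5$. Then $\Phi_{a,b}$ has a Specht filtration if and only if $a\leq2$ or $b<p$.
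\end{cor}

\begin{proof}
The case $a\leq2$ follows from the discussion above. In general, the invariant ring of $\fS_a\wr\fS_b$ is $N^{\fS_b}$, where $N=S^{\fS_a^b}$. The ring $N$ is a polynomial ring on variables $e_{ij}$ with $1\leq i\leq a$ and $1\leq j\leq b$, and $\fS_b$ permutes the second index. If $b<p$, then $N^{\fS_b}$ is Cohen--Macaulay.

Let $a\geq3$ and $b\geq p$. Condition (c) passes to the restriction to $\fS_{ap}$, and condition (a) passes to direct summands. The restriction of $\Phi_{a,b}$ has $\Phi_{a,p}$ as a summand, so it suffices to treat $b=p$. A monomial in the $e_{ij}$ is either fixed by $\fS_p$ or has a stabilizer of order prime to $p$. The fixed ones span a polynomial ring $N_0$ on the $a$ products $e_{i1}\cdots e_{ip}$. Hence $H^j(\fS_p,N)=H^j(\fS_p,\kk)\otimes N_0$ for $j>0$. The first positive $j$ with $H^j(\fS_p,\kk)\neq0$ is $2p-3$. By Lemma \ref{lem: depth}, the depth of $N^{\fS_p}$ is $a+2p-2$, which is less than its dimension $ap$.
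\end{proof}

\subsection{Self-dual modules with Specht filtrations}

An indecomposable module has \textit{trivial source} if its restriction to every $p$-subgroup is a permutation module.

\begin{thm}\label{thm: selfdual}
Let $\kk$ be algebraically closed of characteristic $p\geq5$. There are infinitely many pairwise non-isomorphic indecomposable self-dual $\kk\fS_{2p}$-modules that have a Specht filtration and do not have trivial source.
\end{thm}

\begin{proof}
Let $W=\fS_{2p}$, and identify each of $\{1,\ldots,p\}$ and $\{p+1,\ldots,2p\}$ with $\F_p$. Let $g_i$ translate the $i^{\text{th}}$ block by $1$, and let $c$ multiply both blocks by a generator $\zeta$ of $\F_p^\times$. Put $Q=\langle g_1,g_2\rangle$ and $H=Q\rtimes\langle c\rangle$. The elements
$$y_i=-\sum_{j\in\F_p^\times}j^{-1}g_i^{\,j}$$
satisfy $y_i\equiv g_i-1$ modulo $(g_i-1)^2$ and $cy_ic^{-1}=\zeta y_i$. The antipode of $\kk Q$ sends $y_i$ to $-y_i$. We have $\kk Q=\kk[y_1,y_2]/(y_1^p,y_2^p)$.

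Fix $\lambda\in\kk$ with $\lambda^2\notin\F_p$. Set $v=y_1-\lambda y_2$ and
$$L_\lambda=\kk Q/(v)\cong\kk[y_2]/(y_2^p).$$
This is a $\kk H$-module, with $c$ acting by conjugation. It is free over $\langle g_1\rangle$ and over $\langle g_2\rangle$. Let $\bar f$ denote the image of $f\in L_\lambda$ under the antipode. The coefficient of $y_2^{p-1}$ in $\bar ff'$ is a nondegenerate $H$-invariant bilinear form, so $L_\lambda$ is self-dual. Hence so is $N_\lambda=\Ind_H^WL_\lambda$.

\textit{Step 1: $N_\lambda$ has Cohen--Macaulay covariants.} We have $(N_\lambda\otimes S)^W\cong(L_\lambda\otimes S)^H$. The monomials fixed by $Q$ span $S'=\kk[x_1\cdots x_p,\;x_{p+1}\cdots x_{2p}]$, and they are fixed by $H$. Any other monomial has stabilizer $1$, $\langle g_1\rangle$ or $\langle g_2\rangle$ in $Q$. So the span of the other monomials, tensored with $L_\lambda$, is projective over $Q$ and hence over $H$. Therefore
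$$H^j(H,L_\lambda\otimes S)=H^j(H,L_\lambda)\otimes S'\qquad\text{for }j>0.$$
Over $\kk Q$, the module $L_\lambda$ has the minimal free resolution
$$\cdots\longrightarrow\kk Q\xrightarrow{\;v\;}\kk Q\xrightarrow{\;v^{p-1}\;}\kk Q\xrightarrow{\;v\;}\kk Q .$$
It is $H$-equivariant if $c$ scales the generator in homological degree $j$ by $\zeta^{\lceil j/2\rceil}$. Thus $H_j(H,L_\lambda)\neq0$ exactly when $p-1$ divides $\lceil j/2\rceil$. By self-duality the same holds for $H^j(H,L_\lambda)$, and the least such $j>0$ is $2p-3$. Lemma \ref{lem: depth} with $m=2$ and $r=2p-3$ gives depth $2p$, as required. By Theorem \ref{thm: main}, every direct summand of $N_\lambda$ has a dual Specht filtration.

\textit{Step 2: choosing a summand.} The restriction of $L_\lambda$ to $Q$ is indecomposable of dimension $p$, and its annihilator determines $\lambda$. The element $g_1^ig_2^j-1$ acts as $(i\lambda+j)y_2$ modulo $y_2^2$, so $Q$ acts faithfully.

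A $\kk Q$-module induced from a proper subgroup $C$ is a direct sum of modules $\Ind_C^QU$ with $U$ uniserial. These are cyclic, hence indecomposable. Those of dimension $p$ have $|C|=p$ and $U$ trivial, and so are not faithful. Thus $L_\lambda|_Q$ is not a summand of any module induced from a proper subgroup. In particular, it is not a summand of a permutation module.

By Mackey's formula, $N_\lambda|_Q$ is the direct sum of the conjugates of $L_\lambda|_Q$ indexed by $N_W(Q)/H$ and of modules induced from proper subgroups. An element of $N_W(Q)/Q=\F_p^\times\wr\fS_2$ rescales $y_1$ and $y_2$ by elements of $\F_p^\times$, and possibly swaps them. It therefore replaces $\lambda$ by $\gamma\lambda^{\pm1}$ with $\gamma\in\F_p^\times$. Since $\lambda^2\notin\F_p$, only the elements of $H/Q$ preserve $\lambda$. So $L_\lambda|_Q$ occurs exactly once in $N_\lambda|_Q$.

By the Krull--Schmidt theorem, $N_\lambda$ has a unique indecomposable summand $Y_\lambda$, up to isomorphism, whose restriction to $Q$ has $L_\lambda|_Q$ as a summand. Its dual has the same property, so $Y_\lambda$ is self-dual. By Step 1 it has a Specht filtration, and it does not have trivial source. Finally, $Y_\lambda|_Q$ has only finitely many of the modules $L_{\lambda'}|_Q$ as summands. So the $Y_\lambda$ fall into infinitely many isomorphism classes.
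\end{proof}

\section{Other Weyl groups}\label{sec: weyl}

Section \ref{sec: duality} and Lemma \ref{lem: adapted} use nothing about the symmetric group beyond (H1) and (H2). Let $W$ be the Weyl group of an irreducible root system not of type $A$. Assume that $p$ is \textit{good}, meaning that it exceeds every coefficient of the highest root. Let $V$ be the coroot lattice tensored with $\kk$, and let $S=\kk[V]$.

\begin{thm}\label{thm: weyl}
In this setting Theorem \ref{thm: duality} and Corollary \ref{cor: pd} hold. In particular, $(M\otimes S)^W$ is Cohen--Macaulay if and only if $M$ has a basis such that the fixed space of each simple reflection is spanned by a subset of it.
\end{thm}

\begin{proof}
It suffices to verify (H1) and (H2). Neither is affected by extending $\kk$, so we assume that $\kk$ is infinite. A good prime is odd here, so $W$ acts faithfully. It is not a torsion prime, so (H2) follows from Demazure's theorem \cite{Dem}, applied to $W$ and to each $W_J$.

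We claim that there is a subgroup $W_I\cong\fS_m$ of index prime to $p$ that acts on $V$ as the sum of $\kk^m$ and a trivial module. If $p\nmid|W|$, take $I=\emptyset$. In types $B_n$, $C_n$ and $D_n$, take the subgroup $\fS_n$. The remaining cases are $E_6$ with $p=5$, $E_7$ with $p=5$ or $7$, and $E_8$ with $p=7$. In each of these $p^2\nmid|W|$, and the Dynkin diagram has a subdiagram $I$ of type $A_{p-1}$ contained in a subdiagram of type $A_p$ of the extended diagram. The latter has Cartan determinant $p+1$, so its span in $V$ has a complement on which $W_I$ acts trivially. This span is isomorphic to $\kk^p$ as a module for $W_I\cong\fS_p$, which proves the claim.

It follows that $S_d|_{W_I}$ is a direct sum of modules $\kk[W_I/W_L]$. As the index of $W_I$ is prime to $p$, the module $S_d$ is a summand of $\Ind_{W_I}^W(S_d|_{W_I})$. Hence $S_d\in\cY$.

Next let $x$ be a general point of $V^{W_J}$. Since $p$ is not a torsion prime, its stabilizer is generated by the reflections in the roots that vanish at $x$ \cite{Ste}. Since $p$ is good, these are exactly the roots of $W_J$. Choose $g\in S$ that equals $1$ at $x$ and vanishes on the rest of the orbit $Wx$. The product $\prod_{w\in W_J}wg$ is $W_J$-invariant and takes the same values on $Wx$. It defines a map $P_J\to S$ that splits the restriction map from $S$ to the functions on $Wx$. So $P_J$ is a summand of a finite sum of modules $S_d$, and (H1) holds.
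\end{proof}

\appendix
\section{Depth from group cohomology}\label{sec: appendix}

The following lemma is the argument of Ellingsrud and Skjelbred \cite{ES}, stated in the form that we use. In each application, $H^j(G,N)$ is finite and free over a polynomial ring of invariants in $m$ variables, so the hypothesis holds.

\begin{lemma}\label{lem: depth}
Let $B$ be a finitely generated graded $\kk$-algebra with $B_0=\kk$. Let $N$ be a graded Cohen--Macaulay $B$-module of dimension $d$, on which a finite group $G$ acts by graded $B$-linear automorphisms, with $N^G\neq0$. Suppose that every nonzero $H^j(G,N)$ with $j>0$ is Cohen--Macaulay of dimension $m$, and let $r$ be the least such $j$. Then $\depth N^G=\min(d,\,m+r+1)$.
\end{lemma}

\begin{proof}
Combine the \v{C}ech complex on generators of $B_+$ with the standard cochain complex of $G$, both with coefficients in $N$. Since $H^a_{B_+}(N)=0$ for $a<d$, the total complex has no cohomology in degrees below $d$. The other spectral sequence of this double complex has
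$$E_2^{a,b}=H^a_{B_+}\big(H^b(G,N)\big).$$
Its nonzero terms with $b>0$ lie in the column $a=m$ and have $b\geq r$. So the only differentials that can be nonzero go from position $(m,b)$ to position $(m+b+1,0)$.

Every term of total degree less than $d$ must vanish on the last page. Hence $H^a_{B_+}(N^G)=0$ for $a<\min(d,m+r+1)$. If $m+r<d$, then the nonzero term $E_2^{m,r}$ injects into $H^{m+r+1}_{B_+}(N^G)$. Otherwise $\depth N^G\geq d$, and equality holds because $\dim N^G\leq d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aki} K. Akin, \textit{Extensions of symmetric tensors by alternating tensors}, J. Algebra \textbf{121} (1989), 358--363.

\bibitem{BSM} B. Blum-Smith and S. Marques, \textit{When are permutation invariants Cohen--Macaulay over all fields?}, Algebra Number Theory \textbf{12} (2018), 1787--1821.

\bibitem{BC} A. Broer and J. Chuai, \textit{Modules of covariants in modular invariant theory}, arXiv:0709.0703.

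\bibitem{Dem} M. Demazure, \textit{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem{DP} H. Derksen and A. Pevzner, \textit{Syzygies of the transfer ideal of the symmetric group}, arXiv:2604.27341.

\bibitem{Don93} S. Donkin, \textit{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem{Don98} S. Donkin, \textit{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem{ES} G. Ellingsrud and T. Skjelbred, \textit{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compositio Math. \textbf{41} (1980), 233--244.

\bibitem{GS} A. M. Garsia and D. Stanton, \textit{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984), 107--201.

\bibitem{GP} M. Geck and G. Pfeiffer, \textit{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

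\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \textit{On the category $\mathcal{O}$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003), 617--651.

\bibitem{Gre} J. A. Green, \textit{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{Hem} D. J. Hemmer, \textit{Symmetric group modules with Specht and dual Specht filtrations}, Comm. Algebra \textbf{35} (2007), 3292--3306.

\bibitem{HN} D. J. Hemmer and D. K. Nakano, \textit{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. (2) \textbf{69} (2004), 623--638.

\bibitem{JP} G. D. James and M. H. Peel, \textit{Specht series for skew representations of symmetric groups}, J. Algebra \textbf{56} (1979), 343--364.

\bibitem{KL} D. Kazhdan and G. Lusztig, \textit{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

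\bibitem{Kem} G. Kemper, \textit{On the Cohen--Macaulay property of modular invariant rings}, J. Algebra \textbf{215} (1999), 330--351.

\bibitem{KN} A. S. Kleshchev and D. K. Nakano, \textit{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001), 339--355.

\bibitem{Pag} R. Paget, \textit{A family of modules with Specht and dual Specht filtrations}, J. Algebra \textbf{312} (2007), 880--890.

\bibitem{Pev} A. Pevzner, \textit{Symmetric group fixed quotients of polynomial rings}, arXiv:2301.13377.

\bibitem{Rei} V. Reiner, \textit{Quotients of Coxeter complexes and $P$-partitions}, Mem. Amer. Math. Soc. \textbf{95} (1992), no. 460.

\bibitem{Rin} C. M. Ringel, \textit{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem{Ste} R. Steinberg, \textit{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

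\bibitem{Sym} P. Symonds, \textit{The module structure of a group action on a ring}, arXiv:2205.03379.

\bibitem{Tot} B. Totaro, \textit{Projective resolutions of representations of $\GL(n)$}, J. Reine Angew. Math. \textbf{482} (1997), 1--13.

\end{thebibliography}

\end{document}
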